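\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\pr}{\mathrm{pr}_I}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\standing}[1]{\begin{center}%
  \fbox{\parbox{0.9\textwidth}{#1}}\end{center}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title{A short proof of the induction theorem\\ for left cellular maps}
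\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2015, Bonnaf\'e and Geck showed that a left cellular map of a parabolic
subgroup extends to the ambient Coxeter group, for any positive weights.
We derive this from the definition of the Kazhdan--Lusztig basis by a single
induction on length. The same induction gives the results on induction and
restriction of cells which their proof quotes. No relative Kazhdan--Lusztig
polynomials and no canonical bases of induced modules have to be constructed.
\end{abstract}

\noindent\textbf{Keywords:} Kazhdan--Lusztig cells, parabolic subgroups,
generalised $\tau$-invariant.\\
\textbf{MSC 2020:} Primary 20C08, Secondary 20F55.

\section{Introduction}

Let $W$ be a Coxeter group. Two classical tools for finding its left cells are
the $*$-operations of Kazhdan and Lusztig \cite[\S 4]{KL} and the generalised
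$\tau$-invariant of Vogan \cite{Vo}. Bonnaf\'e and Geck \cite{BG} isolated a
principle behind these tools which remains valid for unequal parameters. Their
main result \cite[Theorem~6.2]{BG} says that a map of a parabolic subgroup
$W_I$ which respects left cells and their modules extends to a map of $W$ with
the same property.

Their proof rests on two papers of Geck. In \cite{Ge1}, relative
Kazhdan--Lusztig polynomials are constructed, and it is deduced that a left
cell of $W_I$ induces to a union of left cells of $W$. In \cite[\S 3]{Ge2},
the polynomials belonging to two isomorphic cells are compared. Bonnaf\'e
\cite[\S 3]{Bo} replaces this comparison by a uniqueness argument, under an
extra hypothesis on the two cells and with \cite{Ge1} as input. Another route
is the induction of $W$-graphs of Howlett and Yin \cite{HY}, which Hahn
\cite[Theorem~5.1]{Ha} proved to be functorial. Each of these approaches first
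constructs a canonical basis starting from the products $T_xC_u'$, where $x$ is
a distinguished coset representative and $u\in W_I$, and then compares two
such bases.

The purpose of this note is to remove both steps. The construction becomes
unnecessary if one works in the opposite direction and expands $T_xC_u'$ in the
Kazhdan--Lusztig basis of $W$, which already exists. This shows in a few lines
that induction preserves the property of being spanned by \emph{integer}
combinations of Kazhdan--Lusztig basis elements. The comparison becomes
unnecessary because the \emph{graph} of an isomorphism of cells has this very
property.

Section~\ref{sec:setup} lists the standard facts that we use.
Section~\ref{sec:par} contains the inductive argument (Lemma~\ref{key}). In
Section~\ref{sec:ind} we apply it to graphs and obtain the theorem of
Bonnaf\'e and Geck in full generality (Theorem~\ref{main}).
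Section~\ref{sec:tau}, which is not needed for that proof, recovers their two
results on $\tau$-invariants \cite[Theorems~5.2 and~7.2]{BG}, the former
without its boundedness hypothesis.

\medskip
\noindent\textbf{Remark.} The use of the products $T_xC_u'$ is due to Geck
\cite{Ge1}. For left ideals spanned by basis elements, Lemma~\ref{key} is a
form of his theorem; Hahn \cite[\S 2]{Ha} has a related statement on
submodules. Proposition~\ref{graph} is in substance the functoriality of
\cite{Ha}, for cell modules. Recovering an element $q$ from $q-\overline{q}$ is
a familiar step in the construction of the Kazhdan--Lusztig basis; see
\cite[Chap.~5]{Lu03}. Our contribution is the shorter way of reaching these
statements.

\medskip
\noindent\textbf{Notation.} Throughout, $(W,S)$ is an arbitrary Coxeter system
with length function $\ell$, and $\cA$ is a totally ordered abelian group. The
group ring $A=\Z[\cA]$ has basis $(v^\alpha)_{\alpha\in\cA}$, and $A_{<0}$ is
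the $\Z$-span of the $v^\alpha$ with $\alpha<0$. Modules are left modules.

\section{Hecke algebras and left cells}\label{sec:setup}

Choose weights $p_s>0$ in $\cA$ for $s\in S$, equal on conjugate generators.
The Hecke algebra $\cH$ has an $A$-basis $(T_w)_{w\in W}$, with $T_wT_z=T_{wz}$
when $\ell(wz)=\ell(w)+\ell(z)$, and $(T_s-v^{p_s})(T_s+v^{-p_s})=0$ for
$s\in S$. It has a ring involution given by $\overline{v^\alpha}=v^{-\alpha}$
and $\overline{T_s}=T_s^{-1}=T_s-v^{p_s}+v^{-p_s}$. Multiplying out along a
reduced expression gives
\begin{equation}\label{bar}
T_w-\overline{T_w}\in\sum_{\ell(z)<\ell(w)}A\,T_z .
\end{equation}
The only theorem on $\cH$ that we need for the main result is the one which
defines the Kazhdan--Lusztig basis \cite{KL}, \cite[Prop.~2]{Lu83},
\cite[Theorem~5.2]{Lu03}: for each $w\in W$, exactly one $C_w'\in\cH$ satisfies
\[ \overline{C_w'}=C_w'\qquad\text{and}\qquad
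C_w'-T_w\in\sum_{\ell(z)<\ell(w)}A_{<0}\,T_z .\]
By unitriangularity, $(C_w')_{w\in W}$ is an $A$-basis of $\cH$ and
\begin{equation}\label{neg}
\cH_{<0}:=\bigoplus_{w\in W}A_{<0}\,T_w=\bigoplus_{w\in W}A_{<0}\,C_w' .
\end{equation}
The elements $C_s'=T_s+v^{-p_s}$ ($s\in S$) generate the $A$-algebra $\cH$.

Let $h_{x,y,z}$ be the coefficient of $C_z'$ in $C_x'C_y'$. Put
$z\leftarrow_Lw$ if $h_{s,w,z}\neq0$ for some $s\in S$. This relation generates
a pre-order $\leq_L$, with equivalence relation $\sim_L$, whose classes are the
\term{left cells}. Using $h_{w,s,z}$ instead defines $\leq_R$ and $\sim_R$.

For a left cell $\Gamma$, let $\cI_\Gamma$ be the $A$-span of the $C_z'$ such
that $z\leq_Lw$ for some $w\in\Gamma$. Let $\hat\cI_\Gamma$ be the $A$-span of
those among them with $z\notin\Gamma$. Both are left ideals. The images $e_w$
of the $C_w'$ ($w\in\Gamma$) form a basis of the module
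$[\Gamma]_A:=\cI_\Gamma/\hat\cI_\Gamma$, and
\begin{equation}\label{action}
C_s'\,e_w=\sum_{z\in\Gamma}h_{s,w,z}\,e_z\qquad(s\in S,\ w\in\Gamma).
\end{equation}

\section{Submodules and parabolic subgroups}\label{sec:par}

Fix $I\subseteq S$. Let $W_I=\langle I\rangle$, and let $X_I$ consist of the
elements $x$ which have minimal length in $xW_I$. Every $w\in W$ factorises
uniquely as $w=xu$ with $x\in X_I$ and $u\in W_I$, and then
$\ell(w)=\ell(x)+\ell(u)$; see \cite[\S 2.1]{GP}. In particular
$T_{xu}=T_xT_u$. We put $\pr(w)=u$. The $T_u$ ($u\in W_I$) span the Hecke
algebra $\cH_I$ of $W_I$. By uniqueness, its Kazhdan--Lusztig basis is
$(C_u')_{u\in W_I}$. Relations computed in $W_I$ carry a subscript~$I$.

For $x\in X_I$, define an $A$-linear map
\[ j_x\colon\cH_I\to\cH,\qquad C_u'\mapsto C_{xu}' .\]
Both $T_xC_u'$ and $C_{xu}'$ lie in $T_{xu}+\cH_{<0}$, so
\begin{equation}\label{cong}
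T_xC_u'-j_x(C_u')\in\cH_{<0}.
\end{equation}
We shall work in $\cH^n$, where left multiplication, the involution and the
maps $j_x$ are applied componentwise. (Only $n=1$ and $n=2$ will occur.) An
element of $\cH^n$ is called \term{integral} if its components are
$\Z$-linear combinations of the $C_w'$. Integral elements are fixed by the
involution, and $j_x$ takes integral elements to integral elements.

\begin{lem}\label{key}
Let $N\subseteq\cH_I^n$ be an $\cH_I$-submodule which is spanned over $A$ by
integral elements. For $k\geq0$, put
$N_k:=\sum_{x\in X_I,\ \ell(x)<k}j_x(N)$. Then:
\begin{itemize}
\item[\rm(a)] $N_k=\sum_{x\in X_I,\ \ell(x)<k}T_xN$ for all $k\geq0$.
\item[\rm(b)] $T_xa\equiv j_x(a)\bmod N_{\ell(x)}$ for all $x\in X_I$ and
$a\in N$.
\item[\rm(c)] $N^L:=\sum_{x\in X_I}j_x(N)$ is an $\cH$-submodule of $\cH^n$.
\end{itemize}
\end{lem}

\begin{proof}
For $k=0$, both sides of (a) are zero. Assume (a) for some $k$. We prove (b)
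for $\ell(x)=k$; this gives (a) for $k+1$, and so (a) and (b) follow by
induction.

By linearity we may take $a$ integral. Put $q=T_xa-j_x(a)$. Then \eqref{bar}
gives
\[ q-\overline{q}=(T_x-\overline{T_x})\,a\ \in\ \sum_{z\in W,\ \ell(z)<k}T_zN
\ =\sum_{y\in X_I,\ \ell(y)<k}T_yN\ =\ N_k ,\]
where we used that $T_{yu}N\subseteq T_yN$ for $y\in X_I$ and $u\in W_I$. Let
$\pi\colon\cH^n\to\cH^n$ be the additive map which deletes, in each component,
all terms $v^\alpha C_w'$ with $\alpha\geq0$. For integral $b$, it sends
$v^\alpha b$ to itself or to~$0$. As $N_k$ is spanned by integral elements, we
have $\pi(N_k)\subseteq N_k$. By \eqref{cong} and \eqref{neg}, all coefficients
of $q$ in the $C'$-basis lie in $A_{<0}$. Hence
$q=\pi(q-\overline{q})\in N_k$, as required.

Finally, (a) yields $N^L=\sum_{x\in X_I}T_xN=\cH N$, which proves (c).
\end{proof}

The case $n=1$ gives two known results. For (a) below, see Barbasch--Vogan
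\cite{BV} (Weyl groups) and Geck \cite{Ge1}; for (b), see Lusztig
\cite[Prop.~9.11]{Lu03}.

\begin{cor}\label{indres}
Let $z,w\in W$, let $x\in X_I$ and let $u,u'\in W_I$.
\begin{itemize}
\item[\rm(a)] If $z\leq_Lw$, then $\pr(z)\leq_{L,I}\pr(w)$.
\item[\rm(b)] If $u'\leq_{R,I}u$, then $xu'\leq_Rxu$.
\end{itemize}
\end{cor}

\begin{proof}
(a) We may assume that $z\leftarrow_Lw$. Let $N$ be the left ideal of $\cH_I$
spanned by the $C_y'$ with $y\leq_{L,I}\pr(w)$. Then $N^L$ is spanned by the
$C_y'$ with $\pr(y)\leq_{L,I}\pr(w)$. It contains $C_w'$, and hence every
$C_s'C_w'$ by Lemma~\ref{key}(c). The assertion follows.

(b) Take $N=\cH_I$ and $k=\ell(x)$. By Lemma~\ref{key}(a), we have
$N_k\cH_I\subseteq N_k$. So, for $s\in I$, Lemma~\ref{key}(b) gives
\[ C_{xu}'C_s'\equiv T_xC_u'C_s'\equiv j_x(C_u'C_s')\mod N_k .\]
Since $C_{xu'}'$ occurs in no element of $N_k$, we get
$h_{xu,s,xu'}=h_{u,s,u'}$. This holds for all $u,u'\in W_I$, and (b) follows.
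\end{proof}

\begin{rem}\label{chains}
Let $\Gamma$ be a left cell of $W_I$. By Corollary~\ref{indres}(a), a chain of
relations $\leftarrow_L$ with both ends in $X_I\Gamma$ lies entirely in
$X_I\Gamma$. Thus $X_I\Gamma$ is a union of left cells, and the restriction of
$\leq_L$ to $X_I\Gamma$ is determined by the $h_{s,w,z}$ with $s\in S$ and
$w,z\in X_I\Gamma$. Applying Lemma~\ref{key}(c) to the left ideals $\cI_\Gamma$
and $\hat\cI_\Gamma$ of $\cH_I$, we obtain an $\cH$-module
\[ [X_I\Gamma]_A:=\cI_\Gamma^L/\hat\cI_\Gamma^L .\]
It has basis $(e_w)_{w\in X_I\Gamma}$, and the action is given by
\eqref{action} with $X_I\Gamma$ in place of $\Gamma$.
\end{rem}

\section{Extension of left cellular maps}\label{sec:ind}

\begin{defn}[Bonnaf\'e--Geck {\cite[4.1, 6.1]{BG}}]
A map $\delta\colon W_I\to W_I$ is \term{left cellular} if, whenever $\Gamma$
is a left cell of $W_I$,
\begin{itemize}
\item[(A1)] the image $\delta(\Gamma)$ is a left cell of $W_I$, and
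\item[(A2)] $e_u\mapsto e_{\delta(u)}$ defines an isomorphism of
$\cH_I$-modules $[\Gamma]_A\to[\delta(\Gamma)]_A$.
\end{itemize}
(For $I=S$, this defines the left cellular maps of $W$.) The pair $(I,\delta)$
is then called \term{KL-admissible}. It is \term{strongly KL-admissible} if,
moreover, $\delta(u)\sim_{R,I}u$ for every $u\in W_I$. The \term{left
extension} of $\delta$ is the map
\[ \delta^L\colon W\to W,\qquad xu\mapsto x\delta(u)\qquad
(x\in X_I,\ u\in W_I).\]
\end{defn}

We now use the case $n=2$ of Lemma~\ref{key}.

\begin{prop}\label{graph}
Let $\Gamma,\Gamma'$ be left cells of $W_I$. Let
$f\colon[\Gamma]_A\to[\Gamma']_A$ be an $\cH_I$-linear map such that
$f(e_u)=\sum_{u'\in\Gamma'}f_{u',u}\,e_{u'}$ with all $f_{u',u}\in\Z$. Then the
$A$-linear map
\[ f^L\colon[X_I\Gamma]_A\to[X_I\Gamma']_A,\qquad
e_{xu}\mapsto\sum_{u'\in\Gamma'}f_{u',u}\,e_{xu'},\]
is $\cH$-linear.
\end{prop}

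\begin{proof}
An $A$-linear map between modules is a homomorphism exactly when its graph is a
submodule. So the preimage $N$ of the graph of $f$ in
$\cI_\Gamma\oplus\cI_{\Gamma'}\subseteq\cH_I^2$ is an $\cH_I$-submodule. It is
spanned over $A$ by $\hat\cI_\Gamma\oplus\hat\cI_{\Gamma'}$ and the pairs
\[ \Bigl(C_u',\ \sum_{u'\in\Gamma'}f_{u',u}\,C_{u'}'\Bigr)
\qquad(u\in\Gamma),\]
and hence by integral elements. Applying the maps $j_x$ to these generators, we
see that $N^L$ is the preimage of the graph of $f^L$ in
$\cI_\Gamma^L\oplus\cI_{\Gamma'}^L$. By Lemma~\ref{key}(c), that graph is an
$\cH$-submodule.
\end{proof}

\begin{thm}[Bonnaf\'e--Geck {\cite[Theorem~6.2]{BG}}]\label{main}
Suppose that $(I,\delta)$ is KL-admissible.
\begin{itemize}
\item[\rm(a)] The map $\delta^L\colon W\to W$ is left cellular.
\item[\rm(b)] If $(I,\delta)$ is strongly KL-admissible, then
$\delta^L(w)\sim_Rw$ for every $w\in W$.
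\end{itemize}
\end{thm}

\begin{proof}
(a) Let $\Lambda$ be a left cell of $W$. By Remark~\ref{chains}, we have
$\Lambda\subseteq X_I\Gamma$ for some left cell $\Gamma$ of $W_I$. By (A1) and
(A2), the set $\Gamma'=\delta(\Gamma)$ is a left cell and $\delta^L$ restricts
to a bijection $X_I\Gamma\to X_I\Gamma'$. Proposition~\ref{graph}, applied to
$e_u\mapsto e_{\delta(u)}$, says that
\begin{equation}\label{same}
h_{s,\delta^L(w),\delta^L(z)}=h_{s,w,z}\qquad(s\in S;\ w,z\in X_I\Gamma).
\end{equation}
By Remark~\ref{chains}, this bijection is therefore an isomorphism for $\leq_L$
between two unions of left cells. Hence $\delta^L(\Lambda)$ is a left cell. By
\eqref{same} and \eqref{action}, the map $e_w\mapsto e_{\delta^L(w)}$ is an
isomorphism of $\cH$-modules $[\Lambda]_A\to[\delta^L(\Lambda)]_A$.

(b) Write $w=xu$ with $x\in X_I$ and $u\in W_I$. Since
$\delta(u)\sim_{R,I}u$, Corollary~\ref{indres}(b) gives $x\delta(u)\sim_Rxu$.
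\end{proof}

\begin{exmp}[Reversal of strings; see {\cite[6.3, 6.5]{BG}}]\label{dihedral}
Let $I=\{s,t\}$, where $p_s=p_t$ and $st$ has finite order $m\geq3$. For
$1\leq i\leq m$, let $s_i$ and $t_i$ be the alternating products of $i$ letters
$s,t$ which end in $s$ and in $t$, respectively. Thus $s_m=t_m=w_I$ is the
longest element of $W_I$. We quote the following from
\cite[7.2, 7.3, 8.7]{Lu03}. The left cells of $W_I$ are
\[ \{1\},\qquad\Gamma_s=\{s_1,\ldots,s_{m-1}\},\qquad
\Gamma_t=\{t_1,\ldots,t_{m-1}\},\qquad\{w_I\},\]
and $AC_{w_I}'$ is a two-sided ideal of $\cH_I$. For $r\in I$ and $1\leq i<m$,
we have
\begin{equation}\label{dih}
C_r'C_{s_i}'=\begin{cases}
(v^{p_s}+v^{-p_s})\,C_{s_i}'&\text{if $s_i$ begins with $r$},\\
C_{s_{i-1}}'+C_{s_{i+1}}'&\text{otherwise},\end{cases}
\end{equation}
where a term with index $0$ is omitted. The same holds for the $t_i$, and the
mirror images of these formulas hold for right multiplication.

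In $[\Gamma_s]_A$ and $[\Gamma_t]_A$, the terms with index $m$ disappear as
well, so \eqref{dih} becomes symmetric under $i\mapsto m-i$. Let $\delta$ fix
$1$ and $w_I$, and let it send any other $u$ to the element of length
$m-\ell(u)$ with the same first letter. Then $\delta$ is left cellular, and so
is $\delta^L$ by Theorem~\ref{main}. For $m=3$, this is the $*$-operation.
\end{exmp}

\section{Generalised $\tau$-invariants}\label{sec:tau}

The invariants introduced by Bonnaf\'e and Geck require no further work.

\begin{cor}[{\cite[Theorem~7.2]{BG}}]
Let $\rho$ be a map on $W$ which is constant on left cells. Let $\sigma$ be a
composite of left extensions of KL-admissible pairs, and of inverses of such
extensions when they are bijective. If $z\sim_Lw$, then
$\rho(\sigma(z))=\rho(\sigma(w))$.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, each $\delta^L$ maps left cells onto left cells. If it
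is bijective, then it permutes the left cells, and so does its inverse. Hence
$\sigma(z)\sim_L\sigma(w)$.
\end{proof}

We finish with Vogan's original invariant.

\standing{\textbf{Hypothesis.} \textit{For the rest of this section, $\cA=\Z$
and $p_s=1$ for all $s\in S$.}}

Under this hypothesis, every $h_{x,y,z}$ has non-negative coefficients, by
Elias and Williamson \cite[Cor.~1.2]{EW}. Like \cite{BG}, we use this result in
the proof of Theorem~\ref{vogan}. It played no role above.

Put $\cR(w)=\{s\in S\mid\ell(ws)<\ell(w)\}$. For $s,t\in S$ with $st$ of order
$3$ or $4$, let $\cD_R(s,t)$ be the set of all $w$ with
$|\cR(w)\cap\{s,t\}|=1$. For such $w$, the set
$\fT_{s,t}(w)=\{ws,wt\}\cap\cD_R(s,t)$ has one or two elements. We list them as
$w_1,w_2$, with $w_1=w_2$ in the first case.

\begin{defn}[Vogan \cite{Vo}; see {\cite[5.1]{BG}}]
Put $z\approx_0w$ if $\cR(z)=\cR(w)$. For $n\geq1$, put $z\approx_nw$ if
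$z\approx_{n-1}w$ and if, for all $s,t$ as above with $z,w\in\cD_R(s,t)$, the
sets $\fT_{s,t}(z)$ and $\fT_{s,t}(w)$ can be listed so that
$z_1\approx_{n-1}w_1$ and $z_2\approx_{n-1}w_2$.
\end{defn}

\begin{thm}[cf.\ {\cite[Theorem~5.2]{BG}}]\label{vogan}
If $z\sim_Lw$, then $z\approx_nw$ for all $n\geq0$.
\end{thm}

\begin{proof}
For $I=\{s\}$, the left cells of $W_I$ are $\{1\}$ and $\{s\}$, because
$C_s'C_s'\in AC_s'$. So Corollary~\ref{indres}(a) settles the case $n=0$.

Now let $I=\{s,t\}$, with $st$ of order $m\in\{3,4\}$, and write
$\fT=\fT_{s,t}$. We claim that, if $z\sim_Lw$ in $\cD_R(s,t)$, then $\fT(z)$
and $\fT(w)$ meet the same left cells. They can then be listed so that
$z_1\sim_Lw_1$ and $z_2\sim_Lw_2$, and the theorem follows by induction on~$n$.
In the notation of Example~\ref{dihedral}, we have
$\cD_R(s,t)=X_I\Gamma_s\cup X_I\Gamma_t$. By Remark~\ref{chains} and symmetry,
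it suffices to consider $z,w\in X_I\Gamma_s$.

\medskip
\noindent\term{Step 1.} \emph{If $z\leq_Lw$ in $X_I\Gamma_s$ and
$z'\in\fT(z)$, then $z'\leq_Lw'$ for some $w'\in\fT(w)$.}

By the mirror image of \eqref{dih}, right multiplication by $C_t'$ induces an
$\cH_I$-linear map $f\colon[\Gamma_s]_A\to[\Gamma_t]_A$ with
$f(e_{s_i})=e_{t_{i-1}}+e_{t_{i+1}}$, where terms with index $0$ or $m$ are
omitted. Thus $f^L(e_y)=\sum_{y'\in\fT(y)}e_{y'}$ for all $y\in X_I\Gamma_s$.
By Remark~\ref{chains}, we may assume that $h_{r,w,z}\neq0$ for some $r\in S$.
Proposition~\ref{graph} gives
\[ \sum_{w'\in\fT(w)}C_r'\,e_{w'}=f^L(C_r'\,e_w)
=\sum_{y\in X_I\Gamma_s}h_{r,w,y}\sum_{y'\in\fT(y)}e_{y'} .\]
By positivity, $e_{z'}$ has a non-zero coefficient on the right. Hence
$z'\leftarrow_Lw'$ for some $w'\in\fT(w)$.

\medskip
\noindent\term{Step 2.} \emph{If $z\in X_I\Gamma_s$ and $z',z''\in\fT(z)$
satisfy $z'\leq_Lz''$, then $z'\sim_Lz''$.}

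Suppose that $z'\neq z''$. Then $m=4$ and $\{z',z''\}=\{xt,xtst\}$ for some
$x\in X_I$. The map $\delta^L$ of Example~\ref{dihedral} exchanges these two
elements. It preserves $\leq_L$ on $X_I\Gamma_t$, by the proof of
Theorem~\ref{main}(a). So $z''\leq_Lz'$.

\medskip
Finally, let $z\sim_Lw$ and $z'\in\fT(z)$. Using Step~1 twice, we find
$w'\in\fT(w)$ and $z''\in\fT(z)$ with $z'\leq_Lw'\leq_Lz''$. By Step~2, we have
$z'\sim_Lw'$. Exchanging $z$ and $w$ completes the proof of the claim.
\end{proof}

\begin{rem}
The displayed identity in Step~1 is a form of Lusztig's relations between
strings \cite[10.4]{Lu85}. Jensen \cite[\S 4]{Je} uses strings and
$*$-operations to prove an analogue of Theorem~\ref{vogan} for $p$-cells, and
we claim no novelty for the order-theoretic part of the argument. In \cite{BG},
the theorem is stated for $\cH$ bounded in the sense of \cite[13.2]{Lu03}. Chen
and Hu \cite{CH} have since proved boundedness whenever $S$ is finite; the
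proof above does not use it.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BV} D.~Barbasch and D.~Vogan, Primitive ideals and orbital integrals
in complex exceptional groups, \emph{J. Algebra} \textbf{80} (1983), 350--382.

\bibitem{Bo} C.~Bonnaf\'e, Vogan classes and cells in the unequal parameter
case, arXiv:1405.6470.

\bibitem{BG} C.~Bonnaf\'e and M.~Geck, Hecke algebras with unequal parameters
and Vogan's left cell invariants, in: \emph{Representations of reductive
groups}, Progr. Math. \textbf{312}, Birkh\"auser, 2015; arXiv:1502.01661.

\bibitem{CH} X.~Chen and H.~Hu, Boundedness of Lusztig's $a$-function for
Coxeter groups of finite rank, arXiv:2503.06432.

\bibitem{EW} B.~Elias and G.~Williamson, The Hodge theory of Soergel bimodules,
\emph{Ann. of Math.} \textbf{180} (2014), 1089--1136.

\bibitem{Ge1} M.~Geck, On the induction of Kazhdan--Lusztig cells, \emph{Bull.
London Math. Soc.} \textbf{35} (2003), 608--614.

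\bibitem{Ge2} M.~Geck, Relative Kazhdan--Lusztig cells, \emph{Represent.
Theory} \textbf{10} (2006), 481--524.

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups
and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{Ha} J.~Hahn, On canonical bases and induction of $W$-graphs,
arXiv:1411.2841.

\bibitem{HY} R.~B.~Howlett and Y.~Yin, Inducing $W$-graphs, \emph{Math. Z.}
\textbf{244} (2003), 415--431.

\bibitem{Je} L.~T.~Jensen, The ABC of $p$-cells, arXiv:1901.02323.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, Representations of Coxeter groups and
Hecke algebras, \emph{Invent. Math.} \textbf{53} (1979), 165--184.

\bibitem{Lu83} G.~Lusztig, Left cells in Weyl groups, in: \emph{Lie group
representations~I}, Lecture Notes in Math. \textbf{1024}, Springer, 1983,
99--111.

\bibitem{Lu85} G.~Lusztig, Cells in affine Weyl groups, in: \emph{Algebraic
groups and related topics}, Adv. Stud. Pure Math. \textbf{6}, North-Holland,
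1985, 255--287.

\bibitem{Lu03} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, CRM
Monograph Series \textbf{18}, Amer. Math. Soc., 2003.

\bibitem{Vo} D.~A.~Vogan, A generalized $\tau$-invariant for the primitive
spectrum of a semisimple Lie algebra, \emph{Math. Ann.} \textbf{242} (1979),
209--224.

\end{thebibliography}
\end{document}
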